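# Invariant varieties of generic vector fields with a prescribed jet

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We determine which invariant varieties, apart from those lying over curves, can pass through the singular point of a generic vector field with an arbitrarily prescribed finite jet. If the linear part is nilpotent, there are none of dimension between $2$ and $n-1$, also within the class of divergence-free fields. The Appendix treats unipotent diffeomorphisms.*

## 1. Introduction and main results.

A singular point of a holomorphic vector field is usually studied by restricting the field to invariant varieties through it. In the plane there is always an invariant curve, or separatrix ([CS]). From dimension three on there may be none ([GL], [LO]; see the survey [RR]). Much less is known about invariant varieties of dimension two or more. The classical ones, such as stable and formal centre manifolds, are read off from the eigenvalues and survive every perturbation of high order. This raises the question of which invariant varieties a finite jet can guarantee. Can a jet with nilpotent linear part, for instance, guarantee an invariant surface?

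The global version of this question has been answered. After the work of Jouanolou [Jo] and Lins Neto and Soares [LS], Coutinho and Pereira [CP] proved that a very general foliation by curves of degree at least two on a projective space has no proper invariant subvariety of positive dimension. Through the tangent cone, this settles the local question when the lowest homogeneous part of the field is very general. It does not apply when that part is prescribed, since there may then be a continuum of invariant cones.

In this paper the jet is arbitrary. We allow any resonances, any Jordan blocks and any degeneracy of the leading terms.

Let $\mathcal O=\mathbb C[[x_1,\dots,x_n]]$, with maximal ideal $\mathfrak m$. Let $\Theta$ be the module of formal vector fields, and put $\Theta_N=\mathfrak m^{N+1}\Theta$. A *variety* $V$ is given by a prime ideal $I\subset\mathcal O$, and $\mathcal O_V=\mathcal O/I$. Irreducible analytic germs are special cases. An ideal $I$ is *invariant* for a field $X$ if $X(I)\subset I$. We always assume that $X(0)=0$.

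Let $N\ge1$, and let $k\subset\mathbb C$ be the algebraic closure of the field generated by the coefficients of the jet $j^NX$. We call $X$ *$N$-generic* if its Taylor coefficients of degree greater than $N$ are algebraically independent over $k$. This excludes countably many algebraic hypersurfaces. Take any holomorphic germ and add, to each coefficient of degree $d>N$, an independent random number uniformly distributed in $[-\epsilon^d,\epsilon^d]$. The result is holomorphic, has the same $N$-jet, and is almost surely $N$-generic.

By the Poincaré–Dulac theorem (see [IY]) there are formal coordinates in which
$$X=S+R,\qquad S=\sum\lambda_ix_i\frac{\partial}{\partial x_i},\qquad [S,R]=0,\tag{1.1}$$
and the linear part of $R$ is nilpotent. Put
$$A=\{f\in\mathcal O:\ Sf=0\},\qquad \mathfrak g=\{Y\in\Theta:\ [S,Y]=0\}.$$
The field $X$ acts on $A$; this is the usual reduction by the resonant monomials (see [Wa]). For a variety $V$ put $A_V=A/(I\cap A)$, and call $\dim A_V$ the *resonant dimension* of $V$.

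We call $V$ *forced* if it is invariant for every field in $\mathfrak g$. Since $\mathfrak g$ contains the fields $x_i\partial/\partial x_i$, the forced varieties are the subspaces $\{x_j=0,\ j\in\Lambda\}$ such that no $\lambda_j$ with $j\in\Lambda$ is a combination of the $\lambda_i$, $i\notin\Lambda$, with nonnegative integer coefficients. They are finite in number, and they are invariant for $X$.

**Theorem 1.1.** *Let $X$ be an $N$-generic vector field and $V$ an invariant variety.*

*a) Either $V$ is forced, or its resonant dimension is at most one.*

*b) Every first integral of $X$ in the field of fractions of $A_V$ is constant.*

Thus an invariant variety which is not forced lies over the singular point, or over a single separatrix, of the reduced field. Neither possibility can be removed. Every cone is invariant in the linearizing coordinates of a field whose linear part is the identity, and every planar field has a separatrix. No assumption is made on the singularities, the multiplicity or the convergence of $V$.

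When the linear part is nilpotent, $A=\mathcal O$ and only the whole space is forced. This answers the question above.

**Theorem 1.2.** *Let $n\ge3$, and fix a jet of order $N\ge1$ of a vector field vanishing at $0$. All holomorphic germs with this jet have an invariant variety $V$ with $2\le\dim V\le n-1$ if and only if the linear part of the jet is not nilpotent.*

Section 2 contains the two ingredients of the proofs. The first is that an invariant variety of a generic field follows, to first order, every perturbation of high order. We obtain this by differentiating the coefficients, a familiar way of producing Kodaira–Spencer classes in differential algebra (see [Bu]). The second is a count of dimensions, which shows that the linearized equation has infinitely many obstructions.

Nilpotent singularities are studied in section 3. There we prove Theorem 1.2, together with a statement about finite jets which applies to polynomial fields but requires a bound on the multiplicity. Section 4 deals with divergence-free fields, and Theorem 1.1 is proved in section 5. To my knowledge these results are new, apart from the cases covered by [CP] or read off directly from the normal form. Hamiltonian fields are not treated.

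## 2. The linearized equation.

Let $B$ be a Noetherian $\mathbb C$-algebra with a $\mathbb C$-linear derivation $X$. A *differential module* is a finitely generated $B$-module with a $\mathbb C$-linear operator $L$ such that $L(bm)=X(b)m+bLm$. Its annihilator is an invariant ideal. We will use freely that the radical and the minimal primes of an invariant ideal are invariant ([Se]).

### 2.1. Variation of an invariant variety.

Let $V$ be an invariant variety of codimension $c$. Its normal module $M=\operatorname{Hom}_{\mathcal O}(I,\mathcal O_V)$ is a differential module, with
$$(L\nu)(f)=X(\nu(f))-\nu(Xf).$$
Define $\rho:\Theta\to M$ by $\rho(Y)(f)=Yf\bmod I$. Then $L\rho(Y)=\rho([X,Y])$.

Let $J$ be the ideal generated by $I$ and the $c\times c$ determinants $\det(Y_if_j)$, where $Y_i\in\Theta$ and $f_j\in I$. It is invariant, because $X(Y_if_j)=[X,Y_i]f_j+Y_i(Xf_j)$. By the Jacobian criterion for power series ([Ma], §30), $J\ne I$. At a prime containing $I$ but not $J$, the ideal $I$ is generated by $c$ functions with an invertible Jacobian minor. At such a prime $M$ is free of rank $c$ over $\mathcal O_V$, and $\rho$ is onto. Hence a power of $J$ annihilates $M/\rho(\Theta)$.

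**Proposition 2.1.** *Let $X$ be $N$-generic and $Y\in\Theta_N$. There is a derivation $\delta$ of the ring $\mathcal O$, in general not $\mathbb C$-linear, such that $[\delta,X]=Y$. For any invariant variety, the map $\nu(f)=\delta f\bmod I$, $f\in I$, belongs to $M$ and satisfies*
$$L\nu=-\rho(Y).\tag{2.1}$$

**Proof.** Use the original coordinates. By algebraic independence, there is a derivation $\delta$ of the field $\mathbb C$ which vanishes on $k$ and sends each coefficient of $X$ of degree greater than $N$ to the corresponding coefficient of $Y$. Let $\delta$ act on the coefficients of power series. It commutes with the partial derivatives, so $[\delta,X]=Y$.

For $f\in I$ we have $\delta(gf)\equiv g\,\delta f\pmod I$, so $\nu$ is $\mathcal O$-linear. Finally, $(L\nu)(f)\equiv X\delta f-\delta Xf=-Yf$. ∎

### 2.2. Obstructions.

Call an invariant prime $\mathfrak q\subset B$ *nonintegrable* if the kernel of $X$ in the field of fractions of $B/\mathfrak q$ is $\mathbb C$. Suppose that $B$ is complete and local, with residue field $\mathbb C$. Then its maximal ideal, if invariant, is nonintegrable. So is any invariant prime with $\dim B/\mathfrak q=1$ and $X\ne0$ on $B/\mathfrak q$: the field of fractions is $\mathbb C((t))$, and $X=u(t)\,d/dt$ with $u\ne0$.

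**Lemma 2.2.** *Let $Q$ be a differential module. If all invariant primes in its support are nonintegrable, then the kernel of $L$ on $Q$ has finite dimension.*

**Proof.** Assume $Q\ne0$, and let $\mathfrak q$ be maximal among the associated primes of $Q$. The elements killed by a power of $\mathfrak q$ form an $L$-stable submodule whose annihilator has radical $\mathfrak q$. So $\mathfrak q$ is invariant. Therefore $Q'=\{m:\mathfrak qm=0\}$ is a nonzero $L$-stable submodule, and by maximality it is torsion-free over $B/\mathfrak q$.

Solutions of $Lm=0$ in $Q'$ which are independent over $\mathbb C$ remain independent over the field of fractions. Indeed, take a shortest relation, normalize one coefficient to $1$ and apply $L$. All coefficients are then first integrals, hence constants. So the kernel of $L$ on $Q'$ has finite dimension.

Repeat the argument with $Q/Q'$. The process stops because $Q$ is Noetherian. ∎

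We return to (1.1). By Gordan's lemma, $A$ is a complete local ring whose maximal ideal $\mathfrak n$ is generated by finitely many monomials. Moreover, $\mathfrak g$ and each eigenspace of $S$ in $\mathcal O$ are generated over $A$ by finitely many monomial elements. We regard $\mathfrak g$ as a differential $A$-module with $L=\operatorname{ad}X$.

**Proposition 2.3.** *Let $V$ be an invariant variety of resonant dimension at least two, and let $P$ be a torsion-free differential $A_V$-module. Let $T\ne0$ be the image of a morphism of differential modules $\mathfrak g\to P$. Assume that all invariant primes in the support of $P/T$ are nonintegrable. Then $T\cap LP$ has infinite codimension in $T$.*

**Proof.** The operator $L$ maps the kernel of $L$ on $P/T$ onto $(T\cap LP)/LT$. By Lemma 2.2 the latter space has finite dimension. It remains to show that $T/LT$ has infinite dimension.

Choose the coordinates in (1.1) so that the linear part of $Rx_i$ involves only the $x_j$ with $j>i$. Give $x_i$ the weight $n+i$ and $\partial/\partial x_i$ the opposite weight. Every term of $R$ then has positive weight. Let $\mathfrak g^j$ consist of the fields in $\mathfrak g$ all of whose terms have weight at least $j$. On $\mathfrak g$ we have $\operatorname{ad}X=\operatorname{ad}R$, so $L\mathfrak g^j\subset\mathfrak g^{j+1}$.

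Let $T^j$ be the image of $\mathfrak g^j$, and put $h(j)=\dim T/T^j<\infty$. The cokernel of the induced map $L:T/T^j\to T/T^{j+1}$ is a quotient of $T/LT$. Hence
$$h(j+1)-h(j)\le\dim T/LT.\tag{2.2}$$

By finite generation there is an integer $C$ such that $\mathfrak g^{Cj}\subset\mathfrak n^j\mathfrak g$ for all $j\ge1$. So $h(Cj)\ge\dim T/\mathfrak n^jT$. Since $T$ is nonzero and torsion-free, the right side is, for large $j$, a polynomial of degree $\dim A_V\ge2$. The left side of (2.2) is therefore unbounded. ∎

## 3. Nilpotent singularities.

If the linear part of $X$ is nilpotent, then $S=0$, $A=\mathcal O$ and $\mathfrak g=\Theta$. Theorem 1.1 takes the following form.

**Theorem 3.1.** *An $N$-generic field with nilpotent linear part has no invariant variety $V$ with $2\le\dim V\le n-1$, and no nonconstant formal meromorphic first integral.*

For example, if such a field has infinitely many separatrices, then no nonzero formal series vanishes on infinitely many of them.

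**Proof of Theorem 1.2.** For a nilpotent jet, apply Theorem 3.1 to a holomorphic $N$-generic germ with this jet.

Suppose now that some eigenvalue is nonzero. Choose an $\mathbb R$-linear function $\ell:\mathbb C\to\mathbb R$ which is positive at that eigenvalue. In the coordinates (1.1), the complementary subspaces
$$\{x_j=0\ \text{whenever}\ \ell(\lambda_j)>0\},\qquad \{x_j=0\ \text{whenever}\ \ell(\lambda_j)\le0\}$$
are invariant. If both are nonzero, one of them has dimension between $2$ and $n-1$.

Otherwise all $\ell(\lambda_j)$ are positive. Take $j$ with $\ell(\lambda_j)$ minimal. The eigenfunctions of $S$ with eigenvalue $\lambda_j$ are then linear, and one of them is an eigenfunction of $X$. It defines an invariant hyperplane. ∎

Genericity is a condition on infinitely many coefficients. For varieties of bounded complexity, finitely many suffice.

**Theorem 3.2.** *Fix an $N$-jet with nilpotent linear part and an integer $e$. There are $K\ge N$ and a nonempty Zariski open set $U$ of $K$-jets extending the given one, with the following property. If $j^KX\in U$, then no invariant variety of $X$ of dimension at least two lies in a hypersurface of multiplicity at most $e$.*

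**Proof.** For $K\ge\max(N,e)$, call an ideal $H\supset\mathfrak m^{K+1}$ *admissible* if
$$H\not\subset\mathfrak m^{e+1},\qquad \dim\mathcal O/(H+\mathfrak m^{j+1})\ge\binom{j+2}{2}\quad(0\le j\le K).$$
Invariance of $H$ depends only on $j^KX$. The $K$-jets which extend the given jet and have an invariant admissible ideal form a constructible set $\Sigma_K$ defined over $k$. If $X$ has an invariant variety of the kind excluded in the theorem, then $I+\mathfrak m^{K+1}$ is admissible. So it is enough to find $K$ such that $\Sigma_K$ is not dense.

Suppose that every $\Sigma_K$ is dense, and let $X$ be $N$-generic with the given jet. Then $j^KX\in\Sigma_K$ for all $K$. The invariant admissible ideals of $X$ form an inverse system of nonempty constructible sets and constructible maps. Since $\mathbb C$ is uncountable and algebraically closed, hence $\aleph_1$-saturated, the inverse limit is nonempty.

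An element of the limit is a nonzero invariant ideal $H$ such that $\mathcal O/H$ has Krull dimension at least two. One of its minimal primes contradicts Theorem 3.1. ∎

## 4. Divergence-free singularities.

Fix the volume form $dx_1\wedge\dots\wedge dx_n$. In each degree choose a basis, with rational coefficients, of the homogeneous divergence-free fields. We call a divergence-free field *$N$-generic in its class* if its coordinates in these bases, in degrees greater than $N$, are algebraically independent over $k$.

**Theorem 4.1.** *Let $X$ be a divergence-free field with nilpotent linear part, $N$-generic in its class. Then $X$ has no invariant variety $V$ with $2\le\dim V\le n-1$.*

The divergence-free fields form a vector space $\Theta^{\rm div}$, but not an $\mathcal O$-module. The following proposition, proved at the end of the section, overcomes this difficulty.

**Proposition 4.2.** *Let $V$ be invariant for a field with an isolated zero, and assume that its singular locus, defined by $J$, has dimension at most one. Then $\rho(\Theta^{\rm div})$ has finite codimension in $\rho(\Theta)$.*

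**Proof of Theorem 4.1.** We first show that $X$ has an isolated zero. The homogeneous divergence-free fields $Y$ of degree $N+1$ take all values at each point other than $0$. A count of dimensions shows that, for general $Y$, the polynomial field $j^NX+Y$ has finitely many zeros. For large $m$, the ideal $H$ of its components therefore satisfies
$$\dim\mathcal O/(H+\mathfrak m^{m+1})\le m.$$
This is a Zariski open condition on jets, defined over $k$, so it holds for $X$. By Nakayama's lemma it implies that the zero is isolated.

Suppose that the theorem fails, and take an invariant $V$ of least dimension in the given range. Since $J$ is invariant and strictly contains $I$, the singular locus of $V$ has dimension at most one. All invariant primes containing $J$ are nonintegrable, because $X$ vanishes on no curve.

The proof of Proposition 2.1 works for $Y\in\Theta^{\rm div}\cap\Theta_N$, if $\delta$ is prescribed on the coordinates in the chosen bases. By Proposition 4.2, $\rho(\Theta)\cap LM$ then has finite codimension in $\rho(\Theta)$. This contradicts Proposition 2.3 with $P=M$ and $T=\rho(\Theta)$. ∎

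**Proof of Proposition 4.2.** Let $\Theta_V=\ker\rho$. The divergence embeds $\Theta/(\Theta_V+\Theta^{\rm div})$ in $\mathcal O/\operatorname{div}\Theta_V$. Let $\mathcal D=\mathcal O\langle\partial/\partial x_1,\dots,\partial/\partial x_n\rangle$, and consider the right module
$$\mathcal N=\mathcal D\Big/\sum_{Y\in\Theta_V}(Y+\operatorname{div}Y)\,\mathcal D.$$
Since $\operatorname{div}(fY)=(Y+\operatorname{div}Y)f$, we have $\mathcal O/\operatorname{div}\Theta_V=\mathcal N\otimes_{\mathcal D}\mathcal O$. This is the top de Rham cohomology of the left module corresponding to $\mathcal N$. By van den Essen's theorem ([Es], see also [Sw]), a holonomic module over $\mathcal D$ has finite-dimensional de Rham cohomology. So it suffices to show that $\operatorname{gr}\mathcal N$ has Krull dimension at most $n$.

The module $\operatorname{gr}\mathcal N$ is a quotient of the symmetric algebra of $T=\Theta/\Theta_V$. By [HR], the dimension of this algebra is the maximum, over the primes $\mathfrak p$ of $\mathcal O$, of $\dim\mathcal O/\mathfrak p+\mu(\mathfrak p)$. Here $\mu(\mathfrak p)$ is the minimal number of generators of $T_{\mathfrak p}$.

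Outside $V$ we have $\mu=0$, and at regular points of $V$ we have $\mu=n-\dim V$. On a singular curve $\mu\le n-1$, because $\Theta_V$ contains a field which does not vanish on that curve. At the origin $\mu\le n$. In every case the sum is at most $n$. ∎

## 5. Proof of Theorem 1.1.

We use the coordinates (1.1). For $f\in\mathcal O$, let $f^{(\mu)}$ be the sum of the monomials of $f$ on which $S$ has eigenvalue $\mu$. These projections are $A$-linear and commute with $X$.

On each quotient $\mathcal O/\mathfrak m^j$ the operator $S$ is the semisimple part of $X$, hence a polynomial in $X$. Ideals of $\mathcal O$ are closed. So an invariant ideal is preserved by $S$ and by the projections, and it is generated by eigenfunctions of $S$.

For $\nu\in M$ define $\nu^0\in M$ by
$$\nu^0(f)=\nu(f)^{(\mu)}\qquad\text{for } f\in I \text{ with } Sf=\mu f.$$
This is well defined, because each component of a relation among eigenfunctions generating $I$ is again a relation. The projection $\nu\mapsto\nu^0$ commutes with $L$ and maps $\rho(\Theta)$ onto $\rho(\mathfrak g)$. Its image $M^0$ is contained in a finite sum of eigenspaces of $S$ in $\mathcal O_V$. Thus $M^0$ is a torsion-free differential $A_V$-module.

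We derive the theorem from two lemmas, which are proved afterwards.

**Lemma 5.1.** *If $X$ is $N$-generic, the ideal of $A$ generated by $X(A)$ has finite codimension.*

**Lemma 5.2.** *Let $H\subset\mathcal O$ be an invariant ideal, and let $\mathfrak q\supset H\cap A$ be an invariant prime of $A$. There is an invariant variety $W$, whose ideal contains $H$, such that $A_W=A/\mathfrak q$.*

We prove a) and b) together, by induction on $\dim V$. Thus we assume b) for all invariant varieties strictly contained in $V$.

*Statement a).* Suppose that $\dim A_V\ge2$ and that $V$ is not forced, so that $T=\rho(\mathfrak g)\ne0$. The module $M^0/T$ embeds in $M/\rho(\Theta)$. Hence every prime in its support contains $J\cap A$. By Lemma 5.2 with $H=J$, and by induction, the invariant primes in this support are nonintegrable.

For $Y\in\mathfrak g\cap\Theta_N$, the projection of (2.1) gives $L\nu^0=-\rho(Y)$. Therefore $T\cap LM^0$ has finite codimension in $T$. This contradicts Proposition 2.3.

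*Statement b).* If $\dim A_V=0$, then $A_V=\mathbb C$. If $\dim A_V=1$, then $X\ne0$ on $A_V$ by Lemma 5.1, and b) follows as explained in section 2.2.

Let $\dim A_V\ge2$. By a), $V$ is a forced coordinate subspace. So $\rho$ is onto, $M^0=\rho(\mathfrak g)=0$, and $\mathfrak g$ acts on $A_V$. Suppose that $\varphi=a/b$, with $a,b\in A_V$, is a nonconstant first integral. Put
$$T=\{Y\varphi:\ Y\in\mathfrak g\},\qquad P=\{\psi:\ X^j\psi\in b^{-2}A_V\ \text{for all}\ j\ge0\},$$
where $\psi$ ranges over the field of fractions of $A_V$. By the Leibniz rule, $P$ is a differential $A_V$-module with $L=X$.

Since $X(Y\varphi)=[X,Y]\varphi$, the map $Y\mapsto Y\varphi$ is a morphism $\mathfrak g\to P$ with image $T$. This image is nonzero, because $\mathfrak g$ contains all the fields $x_i\partial/\partial x_i$. Both $P$ and $T$ have rank one, so the support of $P/T$ consists of nonzero primes of $A_V$. By Lemma 5.2 with $H=I$, and by induction, the invariant ones are nonintegrable.

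Take $Y\in\mathfrak g\cap\Theta_N$ and the derivation $\delta$ of Proposition 2.1. For $f\in A$ put $Df=(\delta f)^{(0)}\bmod I$. This is a ring derivation $A\to A_V$. On $I\cap A$ it coincides with $\nu^0=0$. So it descends to $A_V$, extends to the field of fractions, and satisfies $[D,X]=Y$. Applying it to $X\varphi=0$ gives
$$X(D\varphi)=-Y\varphi.$$
We have $D\varphi\in b^{-2}A_V$ and $Y\varphi\in P$, so $D\varphi\in P$. Thus $T\cap LP$ has finite codimension in $T$, again contrary to Proposition 2.3. This proves the theorem. ∎

**Proof of Lemma 5.1.** We may assume that $A\ne\mathbb C$. A change of coordinates defined over $k$ preserves $N$-genericity, since it acts on the higher coefficients, up to any given order, by an invertible affine map over $k$. So we may assume that $j^NX$ is already in the form (1.1).

Now remove the nonresonant terms degree by degree. Each resonant coefficient changes by a polynomial over $k$ in coefficients of lower degree. Hence the resonant coefficients of the normal form, in degrees greater than $N$, are algebraically independent over $k$.

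Let $u_1,\dots,u_r$ be nonconstant monomials generating the algebra $A\cap\mathbb C[x]$. Let $Z$ be the spectrum of this algebra, and let $z_0\in Z$ be the image of the origin. The diagonal torus has finitely many orbits on the toric variety $Z$, and the fields $x_i\partial/\partial x_i$ span their tangent spaces. Let $E\subset\mathfrak g\cap\Theta_N$ be the span of the fields $u_l^Nx_i\partial/\partial x_i$.

Let $z\ne z_0$ lie on an orbit of dimension $d$. Some $u_l$ is nonzero at $z$. So the set of $Y\in E$ for which the field induced on $Z$ by $j^NX+Y$ vanishes at $z$ is empty or has codimension $d$. The set of all such pairs $(Y,z)$ therefore has dimension at most $\dim E$. For general $Y$, the induced field has finitely many zeros.

For this field $X'=j^NX+Y$ and large $m$, we get
$$\dim A\big/\big((X'u_1,\dots,X'u_r)+\mathfrak n^{m+1}\big)\le m.$$
This is a Zariski open condition, defined over $k$, on finitely many resonant coefficients. So it also holds for the normal form of $X$. Nakayama's lemma finishes the proof. ∎

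**Proof of Lemma 5.2.** The ideal $H'=H+\mathfrak q\mathcal O$ is invariant. Applying the projection $f\mapsto f^{(0)}$ shows that $H'\cap A=\mathfrak q$. The minimal primes $I_1,\dots,I_s$ of $H'$ are invariant, and $\bigcap_j(I_j\cap A)=\mathfrak q$. Since $\mathfrak q$ is prime, $I_j\cap A=\mathfrak q$ for some $j$. This $I_j$ defines $W$. ∎

## 6. Appendix. Unipotent diffeomorphisms.

Let $F$ be a holomorphic or formal diffeomorphism of $(\mathbb C^n,0)$. We define $N$-genericity through its Taylor coefficients, as for vector fields. A variety is *periodic* if it is preserved by some iterate $F^m$, $m\ge1$.

**Theorem 6.1.** *An $N$-generic diffeomorphism with unipotent linear part has no periodic variety $V$ with $2\le\dim V\le n-1$.*

**Proof.** Write $F=\exp X$, where $X$ is a formal field with nilpotent linear part (see [IY]). For every $K\ge N$, the exponential is an isomorphism, defined over $k$, between the affine space of $K$-jets extending $j^NX$ and the affine space of $K$-jets extending $j^NF$. Hence $X$ is $N$-generic.

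Suppose that $F^m$ preserves $I$. On $\mathcal O/\mathfrak m^K$ the operator $\exp(tX)$ is polynomial in $t$, and it preserves the image of $I$ for all $t\in m\mathbb Z$. It therefore does so for all $t$, and so does $X$. Since $K$ is arbitrary, $I$ is invariant for $X$, and Theorem 3.1 applies. ∎

## References

[Bu] A. Buium, *Differential function fields and moduli of algebraic varieties*, Lecture Notes in Math. 1226, Springer, 1986.

[CP] S.C. Coutinho, J.V. Pereira, On the density of algebraic foliations without algebraic invariant sets, *J. Reine Angew. Math.* 594 (2006), 117–135.

[CS] C. Camacho, P. Sad, Invariant varieties through singularities of holomorphic vector fields, *Ann. of Math.* 115 (1982), 579–595.

[Es] A. van den Essen, The cokernel of the operator $\partial/\partial x_n$ acting on a $\mathcal D_n$-module, II, *Compositio Math.* 56 (1985), 259–269.

[GL] X. Gómez-Mont, I. Luengo, Germs of holomorphic vector fields in $\mathbb C^3$ without a separatrix, *Invent. Math.* 109 (1992), 211–219.

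[HR] C. Huneke, M.E. Rossi, The dimension and components of symmetric algebras, *J. Algebra* 98 (1986), 200–210.

[IY] Yu. Ilyashenko, S. Yakovenko, *Lectures on analytic differential equations*, Amer. Math. Soc., 2008.

[Jo] J.-P. Jouanolou, *Équations de Pfaff algébriques*, Lecture Notes in Math. 708, Springer, 1979.

[LO] I. Luengo, J. Olivares, Germs of holomorphic vector fields in $\mathbb C^m$ without a separatrix, *Trans. Amer. Math. Soc.* 352 (2000), 5511–5524.

[LS] A. Lins Neto, M.G. Soares, Algebraic solutions of one-dimensional foliations, *J. Differential Geom.* 43 (1996), 652–673.

[Ma] H. Matsumura, *Commutative ring theory*, Cambridge Univ. Press, 1986.

[RR] J.C. Rebelo, H. Reis, Global dynamics and perspectives on singularities of holomorphic foliations, arXiv:2301.05534.

[Se] A. Seidenberg, Differential ideals in rings of finitely generated type, *Amer. J. Math.* 89 (1967), 22–42.

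[Sw] N. Switala, Van den Essen's theorem on the de Rham cohomology of a holonomic $\mathcal D$-module over a formal power series ring, *Expo. Math.* 35 (2017), 149–165.

[Wa] S. Walcher, On differential equations in normal form, *Math. Ann.* 291 (1991), 293–314.
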